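\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\pc}{\preccurlyeq}

\begin{document}

\begin{center}
{\Large\bf Edgeworth expansions and optimal Berry--Esseen bounds\\[2pt]
for Rademacher chaos}\\[8pt]
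Claude. Autonomous unpublished manuscript
\end{center}

{\small\noindent{\bf Abstract:} We prove an Edgeworth expansion, in the
Kolmogorov distance, for every finite sum of multiple integrals with respect to a
Rademacher sequence. The remainder is the square of the known Malliavin--Stein
bound, plus the sum of the absolute cubes of the coefficients. The second term
disappears for smooth test functions. Our tools are an iterated integration by
parts formula and an estimate of the characteristic function that holds up to the
lattice scale. We deduce (i) a fourth moment theorem on a fixed chaos that is
linear in the third and fourth cumulants, with a corresponding lower bound, and
(ii) the exact rate in the Blei--Janson central limit theorem for sparse sets of
moderate degree.}

\section{Introduction}

Stein's method and discrete Malliavin calculus were brought together by Nourdin,
Peccati and Reinert \cite{NPR}. Their main bound \cite[Theorem 3.1]{NPR} compares
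$\E h(F)$ with $\E h(Z)$, where $F$ is a functional of a Rademacher sequence, $Z$
is standard Gaussian and $h$ is twice differentiable. When $F$ is a normalized
finite sum of multiple integrals, as in all the applications of \cite{NPR}, this
bound is $O(\sqrt\e)$. Here $\e$ is a sum of squared contraction norms, defined in
(\ref{eps}). The order $\sqrt\e$ was later obtained in the Kolmogorov distance
$d_K$, by Krokowski, Reichenbachs and Th\"ale \cite{KRT} on a fixed chaos and by
Privault and Serafin \cite[Theorem 3.1]{PS} on a finite sum of chaoses. D\"obler
and Krokowski \cite[Theorem 1.1]{DK} proved on a fixed chaos that
\begin{equation}\label{DKbound}
d_K(F,Z)\le C\Big(\sqrt{|\E F^4-3|}+\sqrt{\textstyle\max_k\Inf_k}\Big),
\end{equation}
where $\Inf_k$ is the influence of the $k$th coordinate. See \cite{ERTZ,Dob} for
further developments.

Our goal is to remove the square root. We show that, if
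$F=\sum_{1\le|S|\le q}a_S\prod_{k\in S}X_k$ has unit variance and cumulants
$\kappa_j$, then
\begin{equation}\label{intro}
\sup_{x\in\R}\Big|\Prob(F\le x)-\Phi(x)+\phi(x)\sum_{j=3}^{q+1}
\frac{\kappa_j}{j!}H_{j-1}(x)\Big|\le C_q\Big(\e+\sum_S|a_S|^3\Big).
\end{equation}
Here $\Phi$ and $\phi$ are the distribution function and the density of $Z$, and
the $H_j$ are the monic Hermite polynomials. The following points describe the
scope of this result.
\begin{itemize}
\item[(i)] No condition is imposed on the coefficients. The variable $F$ may live
on a lattice, and may depend on infinitely many coordinates.
\item[(ii)] The resulting bound on $d_K(F,Z)$ is always $O(\sqrt\e)$, and can be
as small as $\e$. Neither term on the right of (\ref{intro}) can be dropped or
raised to a higher power. The cumulants on the left are a lower bound for
$d_K(F,Z)$, up to $O(\e^{3/2})$.
\item[(iii)] For the test functions of \cite{NPR}, the remainder is $O(\e)$.
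\item[(iv)] On a fixed chaos, (\ref{DKbound}) is replaced by
\[
d_K(F,Z)\le C_q\Big(|\E F^3|+|\E F^4-3|+\sum_k\Inf_k^2+\sum_S|a_S|^3\Big).
\]
\end{itemize}
We treat only symmetric Rademacher variables, and our constants are not explicit.
The integration by parts formula of Proposition \ref{ibp} allows any degree, but
the other results need a bounded degree.

On a Wiener chaos, the optimal rate $\max(|\kappa_3|,\kappa_4)$ was found by
Bierm\'e, Bonami, Nourdin and Peccati \cite{BBNP} for smooth test functions, and by
Nourdin and Peccati \cite{NP15} in total variation. Edgeworth expansions in that
setting are given in \cite{MPS,Man}. The results in total variation use the
regularity of Gaussian laws, which has no counterpart here. For quadratic forms in
i.i.d.\ variables with six moments, a one-term Edgeworth expansion is due to
G\"otze, Tikhomirov and Yurchenko \cite{GTY}, and we claim no priority for the
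existence of such an expansion when $q=2$. We know of no earlier result of the
type (\ref{intro}) for general $q$.

Several ingredients of the proof are borrowed. Section \ref{S3} adapts the
iterated Gamma operators of \cite{NP10,BBNP}, and uses a differential equation for
the characteristic function as in Tikhomirov \cite{Tik}. Section \ref{S4} uses the
decoupling inequality of \cite{Got,CTV}. Combining it with a Taylor expansion and
hypercontractivity is an idea of Berkowitz \cite{Ber}, developed by Sah and Sawhney
\cite{SS} for subgraph counts. In those two papers the decoupling is designed
around the underlying graph. Our main task is to find a suitable decoupling for
arbitrary coefficients, and to reach the frequency at which lattice effects appear
without a logarithmic loss.

The plan is as follows. Section \ref{S2} fixes the notation and states some
auxiliary estimates. Section \ref{S3} contains the main theorem, and Section
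\ref{S4} the bound on characteristic functions on which it rests. Section \ref{S5}
deals with a fixed chaos and Section \ref{S6} with sparse sets. Two technical
lemmas are proved in the Appendix.

\section{Framework and tools}\label{S2}

\subsection{The setting}

Let $X=(X_k)_{k\ge1}$ be independent uniform signs, and put $X_S=\prod_{k\in S}X_k$
for finite $S\subset\N$. A \emph{polynomial} of degree at most $d$ is a variable
$G=\sum_{|S|\le d}c_SX_S$ with square summable real coefficients. By
hypercontractivity \cite[Theorems 9.21 and 9.22]{OD},
\begin{equation}\label{hyper}
\|G\|_p\le(p-1)^{d/2}\|G\|_2\quad(p\ge2),\qquad \|G\|_2\le e^d\|G\|_1 .
\end{equation}
For a symmetric $f\in\ell^2(\N^n)$ vanishing on diagonals, the multiple integral is
$J_n(f)=\sum f(k_1,\dots,k_n)X_{k_1}\cdots X_{k_n}$. We fix $q\ge2$ and study
\begin{equation}\label{F}
F=\sum_{n=1}^qJ_n(f_n)=\sum_{1\le|S|\le q}a_SX_S,\qquad \E F^2=1 .
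\end{equation}
Some of the kernels may be zero. The cumulants of $F$ are denoted by $\kappa_j$.
We use the distances
\[
d_K(F,Z)=\sup_x|\Prob(F\le x)-\Phi(x)|,\qquad
d_2(F,Z)=\sup_{\|h\|_\infty+\|h''\|_\infty\le1}|\E h(F)-\E h(Z)| .
\]
Unless otherwise stated, $C$ is a positive constant that depends only on $q$ and
may change from line to line.

\subsection{Contractions and cumulants}

As in \cite{NPR}, the kernel $f\star_r^lg$ is obtained from $f\otimes g$ by
identifying $r$ variables of $f$ with $r$ variables of $g$, and summing over $l$ of
them. Norms of kernels are $\ell^2$ norms. Put $\Inf_k=\sum_{S\ni k}a_S^2$ and
\begin{equation}\label{eps}
\iota=\sum_k\Inf_k^2,\qquad
\e=\iota+\sum_{1\le r<n\le q}\big(\|f_n\star_r^rf_n\|^2+\|f_r\star_r^rf_n\|^2\big),
\qquad \lambda=\sum_S|a_S|^3 .
\end{equation}
Up to constants, $\e$ is the quantity $R_F$ of \cite[Theorem 3.1]{PS}. We have
$0<\e\le C$ and, by the Cauchy--Schwarz inequality,
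$\lambda\le(\sum_S a_S^4)^{1/2}\le\sqrt\iota\le\sqrt\e$.

For the rest of this section, all functionals depend on finitely many coordinates.
The \emph{graph} of a tuple of sets $(S_1,\dots,S_v)$ has vertices $1,\dots,v$, and
an edge between $a\ne b$ when $S_a\cap S_b\ne\emptyset$. The tuple is \emph{closed}
if no integer belongs to exactly one of the sets. The next lemma is proved in the
Appendix.

\begin{lemma}\label{diagram}
Let $w$ be a function of $v$-tuples of nonempty sets of size at most $q$, invariant
under permutations of $\N$, and let $\nu\ge0$. Suppose that every tuple with
$w\ne0$ is closed, and that its graph has $\nu$ disjoint edges, none of which is a
connected component. Then
\[
\Big|\sum w(S_1,\dots,S_v)\,a_{S_1}\cdots a_{S_v}\Big|\le C_{q,w}\,\e^{\nu/2}.
\]
\end{lemma}

Suppose that the graph of such a tuple is connected. If $v\ge3$, one can take
$\nu=1$. If $v\ge4$ and there are no two disjoint edges, the graph is a star. Its
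leaves are pairwise disjoint sets meeting the center, so $v\le q+1$. In a closed
tuple the leaves are even contained in the center, which is impossible if all the
sets have the same size. Finally, the vertices outside a maximal family of $\nu$
disjoint edges are pairwise disjoint sets, each meeting one of $2\nu$ given sets.
Therefore
\begin{equation}\label{three}
\text{a connected graph with $v>4q+4$ has three disjoint edges.}
\end{equation}
The joint cumulant of $X_{S_1},\dots,X_{S_j}$ vanishes unless the tuple is closed
(by symmetry) and its graph is connected (by independence). By multilinearity and
Lemma \ref{diagram},
\begin{equation}\label{cum}
|\kappa_j|\le C_{q,j}\sqrt\e\ \ (j\ge3),\qquad
|\kappa_j|\le C_{q,j}\,\e\ \ \big(j\ge q+2,\text{ or } j\ge4\text{ and }F=J_q(f)\big).
\end{equation}

\subsection{Discrete Malliavin operators}

Let $G_k^\pm$ be $G$ with $X_k$ replaced by $\pm1$, and let
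$D_kG=(G_k^+-G_k^-)/2$. Define the linear operator $L^{-1}$ by $L^{-1}1=0$ and
$L^{-1}X_S=-X_S/|S|$. Expanding in the basis $(X_S)$ gives
\begin{equation}\label{cov}
\E[GH]=\E G\,\E H-\sum_k\E[D_kH\,D_kL^{-1}G],\qquad
\sum_k\E(D_kL^{-1}G)^2\le\E G^2 .
\end{equation}
For $G=\sum_{|S|\le q} c_SX_S$ and a set $U$, put
\[
D_UG=\Big(\prod_{k\in U}D_k\Big)G=\sum_{S\supset U}c_SX_{S\setminus U},\qquad
M_G(U)=\E(D_UG)^2=\sum_{S\supset U}c_S^2 .
\]
We write $Uk$ for $U\cup\{k\}$. Note that $\sum_{U\supset U_0}M_G(U)\le2^qM_G(U_0)$.

For a matrix $V$, let $\|V\|_{S_4}=({\rm Trace}\,(VV^T)^2)^{1/4}$. This norm
dominates the operator norm, and does not increase when rows or columns are
deleted. For $j\ge1$, let $V_j(G)$ be the random matrix $(D_kD_UG)$, with rows
indexed by the $j$-element sets $U$ and columns indexed by $k$. Put
$\cS_j(G)=\E\|V_j(G)\|_{S_4}^4$.

\begin{lemma}\label{schatten}
For every $j\ge1$, $\cS_j(F)\le C\e$.
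\end{lemma}
\begin{proof}
Expand
$\cS_j(F)=\sum_{U,U',k,k'}\E[D_kD_UF\,D_kD_{U'}F\,D_{k'}D_{U'}F\,D_{k'}D_UF]$.
A product $a_{S_1}\cdots a_{S_4}$ contributes only if the tuple is closed,
$k\in S_1\cap S_2$ and $k'\in S_3\cap S_4$, with $U'\subset S_2\cap S_3$ and
$U\subset S_4\cap S_1$. The graph then contains a $4$-cycle, and Lemma
\ref{diagram} applies with $\nu=2$.
\end{proof}

The last tool is a second order Poincar\'e inequality in the spirit of \cite{Cha}.
It is also proved in the Appendix.

\begin{lemma}\label{conc}
Let $(b_\alpha)$ be a finite family of polynomials of degree at most $q$. Put
$\mu=\sum_\alpha\E b_\alpha^2$ and $\cS=\E\|(D_kb_\alpha)_{\alpha,k}\|_{S_4}^4$. Let
$g\in C^2(\R)$ satisfy $g'(0)=0$ and $|g''|\le4$. Then $Y=\sum_\alpha g(b_\alpha)$
satisfies, for every $p\ge2$,
\[
\|Y-\E Y\|_p\le C_{p,q}\big(\mu^{1/2}\cS^{1/4}+\cS^{1/2}\big).
\]
\end{lemma}

\section{General bounds}\label{S3}

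\subsection{Iterated integration by parts}

Write $\tanh u=\sum_{r\ge1}\tau_ru^r$, so that $\tau_1=1$ and $\tau_r=0$ for even
$r$. Define
\[
\Gamma_0=F,\qquad
\Gamma_j=-\sum_{r=1}^j\tau_r\sum_k(D_kF)^r\,D_kL^{-1}\Gamma_{j-r}\quad(j\ge1).
\]
In particular $\Gamma_1=\langle DF,-DL^{-1}F\rangle$. The case $m=1$ of the next
result is the estimate behind \cite[Theorem 3.1]{NPR}.

\begin{prop}\label{ibp}
Let $F$ be any centered function of finitely many coordinates, let $m\ge1$, and let
$s_j$ be the smallest odd integer greater than $m-j$. Then
$\E\Gamma_j=\kappa_{j+1}/j!$ for all $j$. For $g\in C^{m+2}(\R)$,
\begin{multline*}
\Big|\E[Fg(F)]-\sum_{j=1}^m\frac{\kappa_{j+1}}{j!}\E g^{(j)}(F)\Big|
\le\|g^{(m)}\|_\infty\,\E|\Gamma_m-\E\Gamma_m|\\
+C_m\sum_{j=0}^{m-1}\|g^{(j+s_j)}\|_\infty\sum_k
\E\big[|D_kF|^{s_j}|D_kL^{-1}\Gamma_j|\big].
\end{multline*}
\end{prop}
\begin{proof}
For $s\ge1$ we have the chain rule
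\[
\Big|\frac{g(a+u)-g(a-u)}2-\sum_{r<s}\tau_ru^r\,
\frac{g^{(r)}(a+u)+g^{(r)}(a-u)}2\Big|\le C_s\|g^{(s)}\|_\infty|u|^s .
\]
Indeed, in the Taylor expansion at $a$, the coefficient of $u^ng^{(n)}(a)$ for $n<s$
is the coefficient of $u^n$ in $\sinh u-\tanh u\cosh u=0$. Apply this to $g^{(j)}$,
with $s=s_j$ and $a\pm u=F_k^\pm$. Since $D_kF$ and $D_kL^{-1}\Gamma_j$ do not
depend on $X_k$, (\ref{cov}) gives
\[
\E[\Gamma_jg^{(j)}(F)]=\E\Gamma_j\,\E g^{(j)}(F)-\sum_{r=1}^{m-j}\tau_r\sum_k
\E\big[(D_kF)^rD_kL^{-1}\Gamma_j\;g^{(j+r)}(F)\big]+\varrho_j ,
\]
where $|\varrho_j|$ is bounded by the $j$th term in the last line of the statement.
Sum over $0\le j<m$. By the definition of the $\Gamma_n$, the middle terms add up to
$\sum_{n=1}^m\E[\Gamma_ng^{(n)}(F)]$. Hence
\[
\E[Fg(F)]=\sum_{j=0}^{m-1}\E\Gamma_j\,\E g^{(j)}(F)+\E[\Gamma_mg^{(m)}(F)]
+\sum_{j=0}^{m-1}\varrho_j .
\]
For $g(x)=x^m$ the $\varrho_j$ vanish, and we get
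$\E F^{m+1}=\sum_{j=0}^m\binom mj\,j!\,\E\Gamma_j\,\E F^{m-j}$ for every $m$. This is
the recursion that defines the cumulants, so $j!\,\E\Gamma_j=\kappa_{j+1}$. The
bound follows.
\end{proof}

\subsection{The main theorem}

For $F$ as in (\ref{F}), let
$\Phi_F=\Phi-\phi\sum_{j=3}^{q+1}\kappa_jH_{j-1}/j!$.

\begin{thm}\label{main}
There is a constant $C$, depending only on $q$, such that the following holds for
every $F$ as in {\rm(\ref{F})}.
\begin{itemize}
\item[\rm(i)] $\sup_x|\Prob(F\le x)-\Phi_F(x)|\le C(\e+\lambda)$.
\item[\rm(ii)] $|\E h(F)-\int h\,d\Phi_F|\le C(\|h\|_\infty+\|h''\|_\infty)\,\e$
for every $h\in C^2(\R)$.
\item[\rm(iii)] $\sum_{j=3}^{q+2}|\kappa_j|\le C(d(F,Z)+\e^{3/2})$, for both $d=d_K$
and $d=d_2$.
\end{itemize}
In particular,
\begin{equation}\label{BE}
d_K(F,Z)\le C\Big(\sum_{j=3}^{q+1}|\kappa_j|+\e+\lambda\Big),\qquad
d_2(F,Z)\le C\Big(\sum_{j=3}^{q+1}|\kappa_j|+\e\Big).
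\end{equation}
\end{thm}

\begin{rem}
By (\ref{cum}) and $\lambda\le\sqrt\e$, both bounds in (\ref{BE}) are $O(\sqrt\e)$.
So they contain the earlier rates. If $F=J_1(f_1)$, the first one is the classical
Berry--Esseen theorem for Rademacher averages. In general, $\lambda$ is the Lyapunov
ratio that $F$ would have if its monomials were independent.
\end{rem}

The proof needs the following estimate, which is established in Section \ref{S4}.

\begin{prop}\label{decay}
Let $\delta\in(0,1]$ and $A\ge1$. There are $c\in(0,1]$ and $C'$, depending only on
$q,\delta,A$, such that every $F$ as in {\rm(\ref{F})} depending on finitely many
coordinates satisfies
\[
|\E e^{itF}|\le C'\e^A\qquad\text{for}\quad\e^{-\delta}\le|t|\le\frac c{\e+\lambda}.
\]
\end{prop}

\begin{proof}[Proof of Theorem \ref{main}]
The normalized truncations of $F$ converge to $F$ in every $L^p$, and $\e$,
$\lambda$ and the cumulants are continuous functions of the kernels. We may thus
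assume that $F$ depends on finitely many coordinates. Since the cumulants are
bounded, we may also assume that $\e$ is small. Put $m=4q+8$ and
$\psi(t)=\E e^{itF}$.

\emph{Step 1: a differential equation.} By induction,
\[
\Gamma_j=\sum w_j(S_0,\dots,S_j)\,a_{S_0}\cdots a_{S_j}\,X_{S_0}\cdots X_{S_j},
\]
where $w_0=1$ and, with $T_r=S_0\triangle\cdots\triangle S_{j-r}$ and $0/0=0$,
\[
w_j(S_0,\dots,S_j)=\sum_{r=1}^j\tau_r\,w_{j-r}(S_0,\dots,S_{j-r})\,
\frac{|T_r\cap S_{j-r+1}\cap\dots\cap S_j|}{|T_r|}.
\]
So $w_j$ is permutation invariant and vanishes unless the graph is connected. Apply
Lemma \ref{diagram} to $\E\Gamma_j^2$, using (\ref{three}) for each of the two
factors. For $j\le m$ we obtain $\|\Gamma_j\|_2\le C$, and
$\|\Gamma_j\|_2\le C\e^{3/2}$ if $j\ge4q+4$. By (\ref{hyper}) and (\ref{cov}),
\[
\sum_k\E\big[|D_kF|^{s_j}|D_kL^{-1}\Gamma_j|\big]
\le C\Big(\sum_k\Inf_k^{s_j}\Big)^{1/2}\|\Gamma_j\|_2\le C\e^{3/2}.
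\]
Here, for $j<4q+4$, we used $s_j\ge6$ and $\sum_k\Inf_k^6\le\iota^3$. Put
$\Pi(t)=\sum_{j=3}^{m+1}\kappa_j(it)^j/j!$. Proposition \ref{ibp}, applied to the
real and imaginary parts of $e^{itx}$, gives
\[
\psi'(t)=(-t+\Pi'(t))\psi(t)+\varrho(t),\qquad
|\varrho(t)|\le C\e^{3/2}(1+|t|)^{m+2}.
\]

\emph{Step 2: small frequencies.} Let $\delta=1/(4m+20)$ and $T_0=\e^{-\delta}$. By
(\ref{cum}), $|\Pi|+|\Pi'|\le C$ on $[-T_0,T_0]$. Put $\psi_0(t)=e^{-t^2/2+\Pi(t)}$.
Then $\psi(t)-\psi_0(t)=\int_0^t\varrho(s)\psi_0(t)/\psi_0(s)\,ds$. For $|t|\le T_0$
it follows that
\begin{equation}\label{small}
|\psi-\psi_0|\le C\e^{3/2}|t|(1+|t|)^{m+2},\qquad
|\psi'-\psi_0'|\le C\e^{3/2}(1+|t|)^{m+4}.
\end{equation}
The Fourier transform of $d\Phi_F$ is
$\gamma(t)=e^{-t^2/2}(1+\sum_{j=3}^{q+1}\kappa_j(it)^j/j!)$. By both parts of
(\ref{cum}), on the same interval,
\[
|\psi_0-\gamma|+|\psi_0'-\gamma'|\le C\e\,|t|(1+|t|)^{2m+3}e^{-t^2/2}.
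\]

\emph{Step 3: large frequencies.} Take $c$ from Proposition \ref{decay} with $A=4$,
and put $T=c/(2\e+2\lambda)$. Then $1\le T\le1/\e$. For $T_0\le|t|\le2T$ we have
$|\psi(t)|\le C\e^4$. Since $|\psi''|\le1$, a difference quotient with step $\e^2$
gives $|\psi'(t)|\le C\e^2$ for $T_0\le|t|\le T$. Also $|\gamma|+|\gamma'|\le C\e^2$
there. Combining this with Step 2 and $\e^{3/2}T_0^{m+5}=\e^{5/4}$, we see that
$u=\psi-\gamma$ satisfies
\begin{equation}\label{fourier}
\int_{-T}^T\frac{|u(t)|}{|t|}\,dt+\|u\|_{L^2(-T,T)}+\|u'\|_{L^2(-T,T)}\le C\e .
\end{equation}

\emph{Step 4: conclusion.} Esseen's inequality \cite[Section XVI.3]{Fel} bounds the
supremum in (i) by
$\pi^{-1}\int_{-T}^T|u(t)/t|\,dt+24\|\Phi_F'\|_\infty/(\pi T)$. This proves (i).

For (ii), let $\vartheta$ be an even Schwartz function of integral one whose Fourier
transform is supported in $[-1,1]$, and put $\vartheta_T(x)=T\vartheta(Tx)$. Let
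$\mu$ be the law of $F$ minus $d\Phi_F$, a measure of total variation at most $C$.
We have
$\|h-h*\vartheta_T\|_\infty\le C\|h''\|_\infty T^{-2}\le C\|h''\|_\infty\e$, because
$\lambda^2\le\e$. The inequality
$\|g\|_{L^1}\le C(\|\hat g\|_{L^2}+\|\hat g'\|_{L^2})$ and (\ref{fourier}) give
$\|\mu*\vartheta_T\|_{L^1}\le C\e$. Point (ii) follows.

For (iii), put $\varkappa=\sum_{j=3}^{m+1}|\kappa_j|\le C\sqrt\e$. By (\ref{small}),
\[
\psi(t)-e^{-t^2/2}=e^{-t^2/2}\,\Pi(t)+O(\varkappa^2+\e^{3/2})\qquad(|t|\le1).
\]
The functions $e^{-t^2/2}(it)^j/j!$, $3\le j\le m+1$, are linearly independent on
$(-1,1)$. Choose a dual family $\xi_j\in C_c^\infty(-1,1)$, and put
$h_j(x)=\int e^{itx}\xi_j(t)\,dt$. Then
$\E h_j(F)-\E h_j(Z)=\kappa_j+O(\varkappa^2+\e^{3/2})$. Since $h_j$ is a fixed
Schwartz function, the left side has modulus at most $C\,d(F,Z)$ for either
distance. Sum over $j$ and absorb $\varkappa^2$.
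\end{proof}

\section{Decay of the characteristic function}\label{S4}

This section proves Proposition \ref{decay}. Since $A$ is arbitrary, it suffices to
obtain the exponent $A/2^{q+1}$. We assume that $\e^{-\delta}\le t\le1/\e$ and
$t\lambda\le c$, and that $\e$ is small in terms of $q,\delta,A$.

Constants written $C$ still depend only on $q$. Those hidden in $O(\cdot)$ may also
depend on $\delta$ and $A$. Put $\ell=\log(1/\e)$, and write $a\pc b$ if
$a\le\ell^{O(1)}b$. An event holds \emph{with overwhelming probability} (w.o.p.) if
its complement has probability smaller than a constant times any given power of
$\e$. By (\ref{hyper}) with $p=\ell$, a polynomial $H$ of bounded degree satisfies
\begin{equation}\label{wop}
|H|\pc\E|H|\qquad\text{w.o.p.}
\end{equation}

The argument has three parts. We first reduce the problem to showing that many
derivatives $D_UQ$ of a polynomial $Q$ stay away from a lattice. We then pass from
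$tF$ to a polynomial $Q$ having many derivatives of large variance, whose own
derivatives are mostly small. Finally we show that these derivatives behave, modulo
the lattice, almost like independent variables.

\subsection{Reduction to independent blocks}

\begin{lemma}\label{blocks}
Let $Q$ be a polynomial of degree at most $q$ in finitely many variables. Let $\cV$
be a finite family of $n$-element sets, $1\le n\le q$. Let $p\in(0,1)$ and
$\Lambda=p\max_k\#\{U\in\cV:k\in U\}$. Suppose that
\begin{itemize}
\item[\rm(a)] $\Lambda\|Q\|_2\le\e^\theta$, where $\theta>0$ depends only on $q,\delta$;
\item[\rm(b)] $n=1$ or $qp|\cV|\Lambda\le1/4$;
\item[\rm(c)] $p\sum_{U\in\cV}\sin^2(2^{n-1}D_UQ)\ge\ell^2$ outside an event of
probability $O(\e^A)$.
\end{itemize}
Then $\E e^{iQ}=O(\e^{A/2})$.
\end{lemma}
\begin{proof}
Form $\cR\subset\cV$ by keeping each member independently with probability $p$.
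Write $Q=Q_0+Q_1$, where $Q_1$ collects the monomials that meet two different
members of $\cR$. A given monomial does so with probability at most $(q\Lambda)^2$.
By (a), (b) and Markov's inequality, with probability at least $1/2$ the members of
$\cR$ are disjoint and $\|Q_1\|_2\le2q\e^\theta$. By (c) and Chernoff's bound, the
event
\[
\sum_{U\in\cR}\sin^2(2^{n-1}D_UQ)<\ell^2/2
\]
has joint probability $O(\e^A)+e^{-\ell^2/8}$. We can therefore fix $\cR$ with the
first two properties and such that this event has probability $O(\e^A)$. Since
$\sum_{U\in\cR}\E(D_UQ_1)^2\le q\|Q_1\|_2^2$, (\ref{wop}) shows that, outside an
event of probability $O(\e^A)$,
\begin{equation}\label{top}
\sum_{U\in\cR}\sin^2(2^{n-1}D_UQ_0)\ge\ell^2/5 .
\end{equation}

Let $\E'$ denote the expectation given the variables outside $\bigcup\cR$. Given
these variables, $Q_0$ is a constant plus a sum $\sum_{U\in\cR}Q_U$, where $Q_U$
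depends only on the block $U$ and has top coefficient $D_UQ_0$. Put
\[
y_U=1-|\E'e^{iQ_U}|^2=2\cdot4^{-n}\sum_{x,x'\in\{\pm1\}^U}
\sin^2\frac{Q_U(x)-Q_U(x')}2 .
\]
The number $2^{n-1}D_UQ_0$ is a sum of $2^{n-1}$ terms of the form
$(Q_U(x)-Q_U(x'))/2$. Since $|\sin|$ is subadditive,
$\sin^2(2^{n-1}D_UQ_0)\le Cy_U$.

Fix an integer $d\ge A/\theta$. By Taylor's formula and (\ref{hyper}),
\[
\E e^{iQ}=\sum_{s<d}\frac{i^s}{s!}\E[Q_1^se^{iQ_0}]+O(\e^A).
\]
In the orthogonal (Hoeffding) decomposition of $e^{iQ_0}$ with respect to the
blocks, the component indexed by $\mathcal T\subset\cR$ has squared norm
$\prod_{\mathcal T}y_U\prod_{\cR\setminus\mathcal T}(1-y_U)$. The polynomial $Q_1^s$
is orthogonal to the components with $|\mathcal T|>qd$. The others have total
squared norm at most $2^{qd}\prod_{\cR}(1-y_U/2)$. By the Cauchy--Schwarz inequality
and (\ref{top}),
\[
|\E[Q_1^se^{iQ_0}]|^2\le2^{qd}\,\E Q_1^{2s}\;\E\, e^{-\sum_U y_U/2}=O(\e^A).\qedhere
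\]
\end{proof}

\subsection{Choosing the decoupling}

Put $R_j=\e^{-\delta/(100q)^j}$ for $0\le j\le q$, and $\chi(x)=\min(x,x^2)$.

\begin{lemma}\label{select}
Let $\eta\in(0,1)$ depend only on $q$ and $A$, and let $c$ be small enough in terms
of $q$ and $\eta$. Then there are integers $0\le j<q$ and $1\le r\le q$, a
polynomial $Q$ of degree at most $q$, a family $\cU$ of $N\ge1$ sets of size $j$, a
set $\cC$ disjoint from them, and a number $\sigma\ge R_j^{1/4}$, such that, with
$\rho=R_{j+1}^{-2}$:
\begin{itemize}
\item[\rm(1)] $|\E e^{itF}|^{2^r}\le|\E e^{iQ}|$, $\;\E Q^2\le C\rho^rt^2$, and
$\cS_n(Q)\le Ct^4\e$ for all $n\ge1$;
\item[\rm(2)] $\rho^rt^2\pc N\sigma^2$, and each index lies in $\pc\e N$ members of $\cU$;
\item[\rm(3)] every $U\in\cU$ satisfies
\[
M_Q(U)\le C\sigma^2,\qquad\sum_{k\in\cC}M_Q(Uk)\ge\sigma^2,\qquad
\sum_{k\in\cC}\chi(M_Q(Uk))\le\eta\sigma^2 .
\]
\end{itemize}
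\end{lemma}

We note for later use that $\rho^{-r}\le R_j^{1/50}\le\e^{-\delta/50}$.

\begin{proof}
Write $G=tF=\sum c_SX_S$ and $M=M_G$. Let $\zeta\in(0,1/4)$ be a small constant,
depending on $q$ and $\eta$, and take $c=\zeta^{q^2+q+2}$. We have
$\sum|c_S|^3\le ct^2$ and $\sum_kM(\{k\})^2\le t^4\e$.

\emph{Step 1: choice of $j$ and $r$.} Call $U$ \emph{heavy} if $M(U)\ge R_{|U|}$.
Let $h_j$ be the sum of $M(U)/t^2$ over the heavy sets of size $j$. Then $h_0=1$ and
$h_q\le c$. Let $j$ be the largest integer with $h_j\ge\zeta^{(q+1)j}$, so that
$j<q$.

Let $\cU_0$ consist of the heavy $j$-element sets all of whose elements satisfy
$M(\{k\})\le\ell\e t^2$. The sum of $M(U)$ over the other heavy $j$-element sets is
at most $2^qt^2/\ell$. Put
\[
m_n=t^{-2}\sum_{U\in\cU_0}\ \sum_{S\supset U,\ |S|=n}c_S^2\qquad(j\le n\le q).
\]
For $U\in\cU_0$ we have $c_U^2\le|c_U|^3+1\le|c_U|^3+M(U)/R_j$. Thus
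$m_j\le c+2^q/R_j$, and $\sum_{n>j}m_n\ge\zeta^{(q+1)j}/2$. Hence there is a largest
$r\ge1$ such that $m_*:=m_{j+r}\ge\zeta^{(q+1)j+r}$. By the maximality of $r$ and $j$,
\begin{equation}\label{hier}
\sum_{n>j+r}m_n\le2\zeta m_*,\qquad h_{j+1}\le\zeta m_*,\qquad c\le\zeta^2m_* .
\end{equation}

\emph{Step 2: a uniform family.} Given $U\in\cU_0$, call $S\supset U$
\emph{regular} if $|S|=j+r$, $c_S^2\le\zeta$, and no set $Uk$ with
$k\in S\setminus U$ is heavy. Let $\alpha(U)$ be the sum of $c_S^2$ over the regular
sets. Let $\beta(U)$ be the sum over the other $S\supset U$ with $|S|\ge j+r$. By
(\ref{hier}),
\[
\sum_{\cU_0}(\alpha+\beta)\ge m_*t^2,\qquad
\sum_{\cU_0}\beta\le\big(2\zeta m_*+2^qc\,\zeta^{-1/2}+qh_{j+1}\big)t^2\le C\zeta m_*t^2 .
\]
Discard the $U$ for which $\beta(U)>\sqrt\zeta\,\alpha(U)$ or $\alpha(U)<M(U)/\ell$.
This lowers $\sum\alpha$ by at most $C\sqrt\zeta\,m_*t^2+2^qt^2/\ell$, so at least
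$m_*t^2/2$ remains. The remaining values of $\alpha$ lie in $[R_j/\ell,\e^{-2}]$,
which is covered by $O(\ell)$ dyadic intervals. Hence there are
$\alpha_0\ge R_j/\ell$ and a family $\cU_1$ of remaining sets with
\[
\alpha_0\le\alpha(U)\le2\alpha_0\quad(U\in\cU_1),\qquad t^2\pc|\cU_1|\alpha_0 .
\]
Each index lies in at most $2^q\ell\e t^2/\alpha_0\pc\e|\cU_1|$ members of $\cU_1$.

\emph{Step 3: decoupling.} Choose disjoint random sets $B_1,\dots,B_r$ by placing
each index, independently, in $B_l$ with probability $\rho$ for each $l$, and in
none of them otherwise. Let $B$ be their union, let $X'$ be an independent copy of
$X$, and put
\[
Q=\sum_Sc_S\,X_{S\setminus B}\prod_{l=1}^r\big(X_{S\cap B_l}-X'_{S\cap B_l}\big),
\qquad\cC=B_1 .
\]
For fixed $B_1,\dots,B_r$, we regard $Q$ as a polynomial in the Rademacher family
$(X,X')$. It equals $\Delta_r\cdots\Delta_1G$, where $\Delta_lH$ is $H$ minus the
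copy of $H$ in which the variables of $B_l$ are primed. The Cauchy--Schwarz
inequality gives $|\E e^{iH}|^2\le\E e^{i\Delta_lH}$ at each step, which proves the
first claim in (1). Also, $Q$ is a signed sum of $2^r$ relabeled copies of $G$. So
the last claim in (1) follows from Lemma \ref{schatten} and the triangle inequality.

Call $S$ \emph{covered} if it meets every $B_l$. This has probability at most
$C\rho^r$. Only covered sets contribute to $Q$, and they give orthogonal terms of
second moment $2^rc_S^2$. In particular, $\|Q\|_2^2$ has mean at most $C\rho^rt^2$.

Fix $U\in\cU_1$. The event $U\cap B=\emptyset$ has probability $1-o(1)$ as $\e\to0$.
We condition on it, and write $\E_B$ for the expectation over the random sets. A
covered $S\supset U$ then has $|S|\ge j+r$. Let $Y$ and $Y'$ be the sums of $c_S^2$
over the covered $S\supset U$ that are regular and non-regular, respectively. For
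$k\in B_1$, let $Y_k$ and $Y_k'$ be the same sums restricted to $S\ni k$. Then
\[
M_Q(U)=2^r(Y+Y'),\quad M_Q(Uk)=2^{r-1}(Y_k+Y_k'),\quad
\sum_{k\in B_1}Y_k=Y,\quad\sum_{k\in B_1}Y_k'\le qY' .
\]
By the definition of regular sets, the sum of $c_S^2c_{S'}^2$ over the regular pairs
that intersect outside $U$ is at most $qR_{j+1}\alpha(U)$. Other pairs are covered
independently. Therefore
\[
\E_BY=r!\rho^r\alpha(U),\qquad{\rm Var}_BY\le qR_{j+1}\alpha(U)=o\big((\E_BY)^2\big).
\]
Two distinct regular sets are both covered with probability at most $C\rho^{r+1}$.
Separating the pairs with $S=S'$, we get
\[
\E_B\sum_{k\in B_1}Y_k^2\le C\rho^r(\zeta+\rho R_{j+1})\alpha(U)\le C\zeta\rho^r\alpha_0,
\qquad\E_BY'\le C\sqrt\zeta\,\rho^r\alpha_0 .
\]
Put $\sigma^2=\rho^r\alpha_0/2\ge R_j^{1/2}$. By the inequalities of Chebyshev and
Markov, with unconditional probability at least $1/2$ we have
\[
U\cap B=\emptyset,\qquad\sigma^2\le Y\le C\sigma^2,\qquad
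Y'+\sum_{k\in B_1}Y_k^2\le C\sqrt\zeta\,\sigma^2 .
\]
Since $\chi(x+y)\le4x^2+4y$, this implies (3) for $U$ once $\zeta$ is small enough.

Let $\cU$ be the family of the $U\in\cU_1$ for which this event occurs. With
probability at least $1/3$, $|\cU|\ge|\cU_1|/4$. With probability at least $3/4$,
$\|Q\|_2^2\le C\rho^rt^2$. Any outcome with both properties satisfies (1)--(3).
\end{proof}

\subsection{Derivatives modulo the lattice}

Keep the objects of Lemma \ref{select}, and from now on write $X$ for the whole
family of variables of $Q$. Put $b_U=2^{j-1}D_UQ$ if $j\ge1$, and $b_\emptyset=Q$ if
$j=0$. Let $v_U=(v_{U,k})_{k\in\cC}$ with $v_{U,k}=D_kb_U$. Let
\[
\omega(u)=u^2-\sin^2u,\qquad\text{so that}\quad C^{-1}\chi(u^2)\le\omega(u)\le\chi(u^2).
\]
By (\ref{hyper}) and (3), $\sum_U|v_U|^2$ has mean between $N\sigma^2$ and
$CN\sigma^2$, and $\sum_{U,k}\omega(v_{U,k})$ has mean at most $C\eta N\sigma^2$. By
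(1) and (2),
\begin{equation}\label{rank}
\cS_n(Q)\pc\e\rho^{-2r}N^2\sigma^4,\qquad\text{so}\quad
\cS_n(Q)\le\e^{3/4}N^2\sigma^4\quad(n\ge1).
\end{equation}
Apply Lemma \ref{conc} to the family $(v_{U,k})$, with $g(u)=u^2$ and with
$g=\omega$. Up to a constant factor, the rows of its matrix are rows of
$V_{j+1}(Q)$, each used at most $j+1$ times. So both sums deviate from their means
by $O(\e^{3/16}N\sigma^2)$ in every fixed $L^p$. Hence, w.o.p.,
\begin{equation}\label{good1}
\sum_{U\in\cU}|v_U|^2\ge N\sigma^2/2,\qquad
\sum_{U\in\cU}\sum_{k\in\cC}\omega(v_{U,k})\le C\eta N\sigma^2 .
\end{equation}

\begin{lemma}\label{rows}
Let $j\ge1$, and let $\eta$ be small enough in terms of $q$ and $A$. Then there is a
number $p_0$ with $1\pc p_0$ such that $\sum_{U\in\cU}\sin^2b_U\ge p_0N$ outside an
event of probability $O(\e^A)$.
\end{lemma}
\begin{proof}
\emph{Step 1: a good subfamily.} Let $V$ be the matrix with rows $v_U$. Up to a
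constant factor it is a submatrix of $V_j(Q)$. By (1) and (3), $N\le C\e^{-2}$. So
(\ref{wop}), (\ref{rank}) and a union bound give, w.o.p.,
\begin{equation}\label{good2}
\|V\|_{\rm op}^2\le\e^{1/4}N\sigma^2,\qquad\max_U|v_U|^2\pc\sigma^2 .
\end{equation}
Fix a value of $X$ satisfying (\ref{good1}) and (\ref{good2}). Discard the $U$ with
$|v_U|^2<\sigma^2/4$ or $\sum_k\omega(v_{U,k})>8C\eta|v_U|^2$, where $C$ is the
constant in (\ref{good1}). The sum of $|v_U|^2$ over the others is at least
$N\sigma^2/8$. A dyadic decomposition then yields $s\ge\sigma/2$ and
$\cG\subset\cU$ such that
\[
|\cG|\ge p_1N,\qquad s^2\le|v_U|^2\le2s^2,\qquad
\sum_k\omega(v_{U,k})\le C\eta s^2\quad(U\in\cG).
\]
Here $p_1$ does not depend on $X$, and $1\pc p_1$.

\emph{Step 2: a sparse perturbation.} Let $W\subset\cC$ contain each index
independently with probability $p=\sigma^{-3/2}$. With $X$ still fixed, put
\[
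u_U=b_U-2\sum_{k\in W}X_kv_{U,k},\qquad\Sigma=\frac1{|\cG|}\sum_{U\in\cG}\cos2u_U .
\]
We claim that $\Prob_W(\Sigma>1/2)=O(\e^A)$. Let $K=\lceil5A\rceil$. We have
$|1-p+pe^{4iy}|\le e^{-p\sin^2 2y}$. Expanding the cosines, we see that
$\E_W\Sigma^{2K}$ is at most the average, over $U_1,\dots,U_{2K}\in\cG$ and over the
signs, of
\begin{equation}\label{term}
\exp\Big(-p\sum_{k\in\cC}\sin^22w_k\Big),\qquad w=\pm v_{U_1}\pm\dots\pm v_{U_{2K}} .
\end{equation}
Say that $U,U'\in\cG$ are \emph{linked} if $|\langle v_U,v_{U'}\rangle|>s^2/(4K)$.

Suppose that some $U_a$ is linked to none of the other $2K-1$ entries. Then
$|\langle w,v_{U_a}\rangle|\ge s^2/2$, so $|w|^2\ge s^2/8$. Also
$\omega(2w_k)\le CK^4\sum_l\omega(v_{U_l,k})$. For $\eta$ small enough,
\[
\sum_k\sin^22w_k=4|w|^2-\sum_k\omega(2w_k)\ge s^2/2-CK^5\eta s^2\ge s^2/4 .
\]
So (\ref{term}) is at most $e^{-\sqrt\sigma/16}=O(\e^A)$.

Otherwise, the links among the $2K$ entries contain a forest with at least $K$
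edges. By (\ref{good2}), each $U\in\cG$ satisfies
$\sum_{U'}\langle v_U,v_{U'}\rangle^2\le8\e^{1/4}Ns^4$. Hence $U$ is linked to at
most $128K^2\e^{1/4}N\le\e^{1/5}|\cG|$ members of $\cG$. The proportion of tuples
containing a given forest is therefore at most $\e^{K/5}$. Thus
$\E_W\Sigma^{2K}=O(\e^A)$, and the claim follows from Markov's inequality.

\emph{Step 3: removing the perturbation.} Let $X^W$ be $X$ with the signs in $W$
reversed. If $b_U=\sum_T\hat b_TX_T$, then $b_U(X^W)=u_U+e_U$, where
\[
e_U=\sum_T\hat b_T\big((-1)^{|T\cap W|}-1+2|T\cap W|\big)X_T .
\]
Only sets with $|T\cap W|\ge2$ contribute. By (3), the mean of $e_U^2$ over $X$ and
$W$ is at most $Cp^2\sigma^2=C/\sigma$. Let $\mathcal W$ be the set of $W$ for which
$\E_X\sum_Ue_U^2\le2CN/\sigma$, so that $\Prob_W(\mathcal W)\ge1/2$. By (\ref{wop}),
for each $W\in\mathcal W$ we have $\sum_Ue_U^2\pc N/\sigma$ w.o.p.

Now draw $W$ conditionally on $\mathcal W$, independently of $X$. Conditioning at
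most doubles the probability in Step 2. So, outside an event of probability
$O(\e^A)$, we have $\Sigma\le1/2$ and
\[
\sum_{U\in\cU}\sin^2b_U(X^W)\ge\frac12\sum_{U\in\cG}\sin^2u_U-\sum_{U\in\cU}e_U^2
\ge\frac{p_1N}8-\sum_{U\in\cU}e_U^2\ge\frac{p_1N}{10}.
\]
Since $X^W$ has the same law as $X$, the lemma holds with $p_0=p_1/10$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{decay}]
Fix $\eta$ small enough for Lemma \ref{rows}, and so that $C\eta\le1/4$ in
(\ref{good1}). Take $c$ from Lemma \ref{select}. By (1), it remains to check the
assumptions of Lemma \ref{blocks} for $Q$.

If $j=0$, let $\cV$ consist of the singletons of $\cC$, and let $p=t^{-3/2}$. Then
$\Lambda\|Q\|_2\le Ct^{-1/2}\le C\e^{\delta/2}$, which gives (a). By (\ref{good1}),
$\sum_{k\in\cC}\sin^2D_kQ\ge\sigma^2/4$ w.o.p. By (2),
$\e^{\delta/50-\delta/2}\le\rho^rt^{1/2}\pc p\sigma^2$. So (c) holds.

If $j\ge1$, let $\cV=\cU$ and $p=\rho^{-1/4}/N$. By (2), $1/\e\pc N$, so $p<1$, and
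$\Lambda\pc\rho^{-1/4}\e$. Since $t\e\le1$ and $r\ge1$,
\[
\Lambda\|Q\|_2\pc\rho^{1/4},\qquad pN\Lambda\pc\rho^{-1/2}\e .
\]
This gives (a) and (b). Lemma \ref{rows} gives (c), since $\rho^{-1/4}p_0\ge\ell^2$.
\end{proof}

\section{Optimal rates on a fixed chaos}\label{S5}

On a fixed chaos, the contractions can be replaced by the fourth cumulant
$\kappa_4=\E F^4-3$.

\begin{thm}\label{fixed}
Let $F=J_q(f)$ have unit variance. Then
\[
\sup_x\Big|\Prob(F\le x)-\Phi(x)+\frac{\kappa_3}6(x^2-1)\phi(x)\Big|
\le C(|\kappa_4|+\iota+\lambda),
\]
and
\begin{align*}
C^{-1}(|\kappa_3|+|\kappa_4|)-\iota^{3/2}&\le d_K(F,Z)
\le C(|\kappa_3|+|\kappa_4|+\iota+\lambda),\\
C^{-1}(|\kappa_3|+|\kappa_4|)-\iota^{3/2}&\le d_2(F,Z)
\le C(|\kappa_3|+|\kappa_4|+\iota).
\end{align*}
\end{thm}
\begin{proof}
We may again work with finitely many coordinates. Let $\widetilde F$ be $F$ with the
$X_k$ replaced by independent standard Gaussian variables. Only closed quadruples
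with an index common to all four sets contribute to $\E F^4-\E\widetilde F^4$. Fix
this index, and apply inequality (\ref{gcs}) of the Appendix to the others. This
gives
\begin{equation}\label{common}
\sum_k\ \sum_{\substack{(S_1,\dots,S_4)\text{ closed}\\ k\in S_1\cap\dots\cap S_4}}
|a_{S_1}\cdots a_{S_4}|\le C\iota ,
\end{equation}
so that $|\E F^4-\E\widetilde F^4|\le C\iota$. On a Wiener chaos one has
$\E\widetilde F^4-3\ge\sum_{r=1}^{q-1}\|f\star_r^rf\|^2$, see
\cite[Lemma 5.2.4]{NPbook}. Hence $\e\le C(|\kappa_4|+\iota)$. The upper bounds now
follow from Theorem \ref{main} and (\ref{cum}).

For either distance $d$, Theorem \ref{main}(iii) gives
$|\kappa_3|+|\kappa_4|\le C(d(F,Z)+|\kappa_4|^{3/2}+\iota^{3/2})$. If $|\kappa_4|$ is
below a small constant, the middle term can be absorbed. Otherwise $d(F,Z)$ is
bounded away from zero, because $\E F^6\le C$, and the lower bound is trivial.
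\end{proof}

\begin{rem}
Let $b$ be the right side of (\ref{DKbound}). Since $\iota\le q\max_k\Inf_k$, the
upper bound on $d_K$ is at most $C(|\kappa_3|+b^2+\lambda)$, and never exceeds $Cb$.
For odd $q$, we have $\kappa_3=0$ by symmetry. The influence term cannot simply be
omitted from the bound on $d_2$: by \cite{DK}, there are non-Gaussian $F$ in every
chaos of order $q\ge2$ with $\kappa_4=0$, and we may take $q$ odd.
\end{rem}

\begin{example}\label{products}
Let $F=n^{-3/2}\sum_{a=1}^nU_aV_a$, where the $U_a$ and $V_a$ are sums of $n\ge2$
variables taken from disjoint blocks. Then $\kappa_3=0$,
$\kappa_4=((3-2/n)^2-3)/n$, $\iota=2n^{-2}$, $\lambda=n^{-3/2}$ and $\e\asymp1/n$. So
$d_K(F,Z)\asymp d_2(F,Z)\asymp1/n$ as $n\to\infty$. The bounds of
\cite{NPR,KRT,PS,DK} are of order $n^{-1/2}$ here. Since $\lambda=o(\e)$, the term
$\e$ in Theorem \ref{main}(i)--(ii) has the right order.
\end{example}

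\section{Sums over sparse sets}\label{S6}

\subsection{The exact rate}

Let $\cF$ be a nonempty finite family of $q$-element sets, and let
\begin{equation}\label{flat}
F=|\cF|^{-1/2}\sum_{S\in\cF}\pm X_S,
\end{equation}
with arbitrary fixed signs. Let $\Delta$ be the largest number of members of $\cF$
containing a given index. Let $\cF^\#$ be the set of pairs of disjoint members whose
union can also be split into two other members. For positive signs, Blei and Janson
\cite{BJ} proved that $F$ is asymptotically normal when $\Delta/|\cF|\to0$ and
$|\cF^\#|/|\cF|^2\to0$. The rate $|\cF^\#|^{1/2}/|\cF|+(\Delta/|\cF|)^{1/4}$ is
obtained in \cite[Theorem 6.4]{NPR} for smooth test functions, and is extended to
$d_K$ in \cite{KRT}.

\begin{thm}\label{sparse}
For $F$ as in {\rm(\ref{flat})},
\[
C^{-1}|\cF|^{-1/2}\le d_K(F,Z)\le
C\Big(|\kappa_3|+\frac{|\cF^\#|}{|\cF|^2}+\frac\Delta{|\cF|}+|\cF|^{-1/2}\Big).
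\]
If $\Delta\le K|\cF|^{1/2}$, then, with constants depending only on $q$ and $K$,
\[
d_K(F,Z)\asymp|\kappa_3|+|\kappa_4|+|\cF|^{-1/2}.
\]
\end{thm}
\begin{proof}
Here $\lambda=|\cF|^{-1/2}$ and $\iota\le q\Delta/|\cF|$. The distribution function
of $F$ is constant on $(0,|\cF|^{-1/2})$, which gives the first lower bound. The sum
defining $\|f\star_r^rf\|^2$ runs over quadruples
$(I\cup J,\,I'\cup J,\,I'\cup J',\,I\cup J')$ of members of $\cF$. If $I,I',J,J'$ are
pairwise disjoint, then $(I\cup J,I'\cup J')\in\cF^\#$, and each pair arises a
bounded number of times. Otherwise some index is common to the four sets, and
(\ref{common}) applies. So $\e\le C(|\cF^\#|/|\cF|^2+\iota)$, and Theorem \ref{main}
with (\ref{cum}) gives the upper bound. If $\Delta\le K|\cF|^{1/2}$, then
$\iota\le qK|\cF|^{-1/2}$. The last claim follows from Theorem \ref{fixed} and the
first lower bound.
\end{proof}

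\begin{example}
Let $F=n^{-1}\sum_{k,l\le n}h_{kl}X_kX_{n+l}$, where $(h_{kl})$ is a Hadamard matrix.
Then $\kappa_3=0$ and $\e\asymp\lambda=1/n$, so $d_K(F,Z)\asymp1/n$. For
$F=n^{-1/2}\sum_{k\le n}X_{2k-1}X_{2k}$, we have $\kappa_3=0$, $\e\asymp1/n$ and
$d_K(F,Z)\asymp\lambda=n^{-1/2}$. So the term $\lambda$ in Theorem \ref{main}(i) has
the right order too.
\end{example}

\subsection{An application to fractional Cartesian products}

Let $q\ge3$ and $2\le m<q$, and write $[n]=\{1,\dots,n\}$. Let $A_1,\dots,A_q$ be
distinct $m$-element subsets of $[q]$, such that each element of $[q]$ lies in
exactly $m$ of them and their graph is connected. For $x\in[n]^q$, let
$\pi_ax=(x_l)_{l\in A_a}\in[n]^m$. Identify $[n]^m$ with a subset of $\N$, and let
$\cF_n$ consist of those sets $\{\pi_1x,\dots,\pi_qx\}$ that have $q$ elements.
Define $F_n$ by (\ref{flat}), with positive signs. The rate found for this model in
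\cite[Section 6.2]{NPR} is $n^{-1/2}$.

\begin{prop}
For $n\ge q$, we have $\e\le Cn^{-2}$. If $q\ge5$ is odd, then
$d_K(F_n,Z)\le Cn^{-2}$. If $q=3$, then $d_K(F_n,Z)\asymp n^{-3/2}$.
\end{prop}

Inserted in the earlier bounds, the estimate on $\e$ would give only $n^{-1}$.

\begin{proof}
Every $x$ with distinct coordinates gives a member of $\cF_n$, and each member comes
from boundedly many $x$. So $|\cF_n|\asymp n^q$. Also $\Delta\le qn^{q-m}$, so
$\iota\le Cn^{-2}$.

For a nonempty proper subset $I$ of $[q]$, let $\partial I$ be the set of elements
lying both in some $A_a$ with $a\in I$ and in some $A_a$ with $a\notin I$. By
connectedness, $\partial I\ne\emptyset$. If $\partial I$ had one element, counting
incidences would show that $\sum_{a\in I}|A_a|=m|I|$ is not divisible by $m$. Hence
$|\partial I|\ge2$.

Now $\|f\star_r^rf\|^2$ is at most $Cn^{-2q}$ times the number of quadruples
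$(x^1,\dots,x^4)$ solving one of boundedly many systems of the following form. There
are nonempty proper subsets $I_1,\dots,I_4$ of $[q]$, and the projections of $x^b$
indexed by $I_b$ are matched with those of $x^{b+1}$ indexed by
$[q]\setminus I_{b+1}$, for $b$ modulo $4$. Such a system splits the $4q$ coordinates
into classes of equal coordinates. Every class has size at least two. A coordinate
of $x^b$ indexed by $\partial I_b$ is matched with coordinates of both $x^{b-1}$ and
$x^{b+1}$, so its class has size at least three. The number of classes is thus at
most $(4q-8)/2+8/3$, hence at most $2q-2$. This proves $\e\le Cn^{-2}$. For odd $q$
we have $\kappa_3=0$ and $\lambda\asymp n^{-q/2}$. Theorem \ref{main}, (\ref{cum})
and the lower bound of Theorem \ref{sparse} complete the proof.
\end{proof}

\section*{Appendix: Two technical proofs}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

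\subsection*{Proof of Lemma \ref{diagram}}

We use the generalized Cauchy--Schwarz inequality. If each summation variable occurs
in at least two of the functions $g_a$, and at most once in each, then
\begin{equation}\label{gcs}
\sum\prod_a|g_a|\le\prod_a\|g_a\|_{\ell^2}.
\end{equation}
To see this, sum over one variable at a time, using H\"older's inequality and
$\|\cdot\|_{\ell^p}\le\|\cdot\|_{\ell^2}$ for $p\ge2$.

Next, for $r\ge1$,
\begin{equation}\label{contr}
\|f_n\star_r^lf_m\|^2\le\e\qquad\text{unless }l=r=n=m .
\end{equation}
If $l<r$, fixing one variable that is identified but not summed gives the bound
$\sum_k\|f_n(k,\cdot)\|^2\|f_m(k,\cdot)\|^2\le\iota$. If $l=r<\min(n,m)$, the left
side equals $\langle f_n\star_{n-r}^{n-r}f_n,\,f_m\star_{m-r}^{m-r}f_m\rangle\le\e$.
The remaining case is a term of (\ref{eps}).

Write $a_S$ as the sum of $f_{|S|}$ over the orderings of $S$. Group the terms
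according to the sizes $n_1,\dots,n_v$ and to the partition $\pi$ of the
$n_1+\dots+n_v$ arguments into blocks of equal values. By invariance, $w$ depends
only on these data. It therefore suffices to bound the sum of $\prod_af_{n_a}$ over
the assignments of distinct values to the blocks of $\pi$. By M\"obius inversion,
this sum is a fixed linear combination of the unrestricted sums associated with the
partitions $\pi'$ coarser than $\pi$. We may assume that no block of $\pi'$ contains
two arguments of the same kernel, since the sum vanishes otherwise.

All blocks of $\pi'$ have size at least two, and the $\nu$ given edges are still
edges that are not components. For each of these edges, sum over the blocks
contained in its two kernels. This replaces the two kernels by a single factor
$f_n\star_r^lf_m$, to which (\ref{contr}) applies. Every remaining variable occurs
in at least two factors. Since $\|f_n\|\le1$, (\ref{gcs}) gives the bound
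$\e^{\nu/2}$.\qed

\subsection*{Proof of Lemma \ref{conc}}

The moment form of the Efron--Stein inequality \cite[Theorem 2]{BBLM} gives
\[
\|Y-\E Y\|_p\le C_p\Big\|\Big(\sum_k(D_kY)^2\Big)^{1/2}\Big\|_p\qquad(p\ge2).
\]
Reversing $X_k$ changes $b_\alpha$ by $-2X_kD_kb_\alpha$. By Taylor's formula,
\[
|D_kY|\le\Big|\sum_\alpha g'(b_\alpha)D_kb_\alpha\Big|+4\sum_\alpha(D_kb_\alpha)^2 .
\]
Let $V=(D_kb_\alpha)$ and $|b|^2=\sum_\alpha b_\alpha^2$. The last sum is the $k$th
diagonal entry of $V^TV$, and $|g'(u)|\le4|u|$. Hence
\[
\Big(\sum_k(D_kY)^2\Big)^{1/2}\le4\,|b|\,\|V\|_{S_4}+4\,\|V\|_{S_4}^2 .
\]
The nonnegative polynomials $|b|^2$ and $\|V\|_{S_4}^4$ have degree at most $4q$ and
means $\mu$ and $\cS$. H\"older's inequality and (\ref{hyper}) finish the proof.\qed

\begin{thebibliography}{99}\small

\bibitem{Ber} R. Berkowitz. A local limit theorem for cliques in $G(n,p)$.
arXiv:1811.03527 (2018).

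\bibitem{BBNP} H. Bierm\'e, A. Bonami, I. Nourdin and G. Peccati. Optimal
Berry--Esseen rates on the Wiener space: the barrier of third and fourth cumulants.
\emph{ALEA} 9 (2012), 473--500.

\bibitem{BJ} R. Blei and S. Janson. Rademacher chaos: tail estimates versus limit
theorems. \emph{Ark. Mat.} 42 (2004), 13--29.

\bibitem{BBLM} S. Boucheron, O. Bousquet, G. Lugosi and P. Massart. Moment
inequalities for functions of independent random variables. \emph{Ann. Probab.} 33
(2005), 514--560.

\bibitem{Cha} S. Chatterjee. Fluctuations of eigenvalues and second order Poincar\'e
inequalities. \emph{Probab. Theory Related Fields} 143 (2009), 1--40.

\bibitem{CTV} K. Costello, T. Tao and V. Vu. Random symmetric matrices are almost
surely nonsingular. \emph{Duke Math. J.} 135 (2006), 395--413.

\bibitem{Dob} C. D\"obler. On the Malliavin calculus on product spaces and an
infinite de Jong theorem. arXiv:2609.15725 (2026).

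\bibitem{DK} C. D\"obler and K. Krokowski. On the fourth moment condition for
Rademacher chaos. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 61--97.

\bibitem{ERTZ} P. Eichelsbacher, B. Redno\ss, C. Th\"ale and G. Zheng. A simplified
second-order Gaussian Poincar\'e inequality in discrete setting with applications.
\emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 59 (2023), 271--302.

\bibitem{Fel} W. Feller. \emph{An Introduction to Probability Theory and Its
Applications}, Vol. II, 2nd ed. Wiley, 1971.

\bibitem{Got} F. G\"otze. Asymptotic expansions for bivariate von Mises functionals.
\emph{Z. Wahrsch. Verw. Gebiete} 50 (1979), 333--355.

\bibitem{GTY} F. G\"otze, A. N. Tikhomirov and V. A. Yurchenko. Asymptotic expansion
in the central limit theorem for quadratic forms. \emph{J. Math. Sci.} 147 (2007),
6891--6911.

\bibitem{KRT} K. Krokowski, A. Reichenbachs and C. Th\"ale. Berry--Esseen bounds and
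multivariate limit theorems for functionals of Rademacher sequences. \emph{Ann.
Inst. H. Poincar\'e Probab. Statist.} 52 (2016), 763--803.

\bibitem{Man} P. Mansanarez. Edgeworth expansion on sums of Wiener chaos.
arXiv:2611.19528 (2026).

\bibitem{MPS} P. Mansanarez, G. Poly and Y. Swan. Edgeworth expansion on Wiener
chaos. arXiv:2510.14002 (2025).

\bibitem{NP10} I. Nourdin and G. Peccati. Cumulants on the Wiener space. \emph{J.
Funct. Anal.} 258 (2010), 3775--3791.

\bibitem{NPbook} I. Nourdin and G. Peccati. \emph{Normal Approximations with
Malliavin Calculus}. Cambridge University Press, 2012.

\bibitem{NP15} I. Nourdin and G. Peccati. The optimal fourth moment theorem.
\emph{Proc. Amer. Math. Soc.} 143 (2015), 3123--3133.

\bibitem{NPR} I. Nourdin, G. Peccati and G. Reinert. Stein's method and stochastic
analysis of Rademacher functionals. \emph{Electron. J. Probab.} 15 (2010),
1703--1742; arXiv:0810.2890.

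\bibitem{OD} R. O'Donnell. \emph{Analysis of Boolean Functions}. Cambridge
University Press, 2014.

\bibitem{PS} N. Privault and G. Serafin. Normal approximation for sums of discrete
$U$-statistics -- application to Kolmogorov bounds in random subgraph counting.
arXiv:1806.05339 (2018).

\bibitem{SS} A. Sah and M. Sawhney. Local limit theorems for subgraph counts.
arXiv:2006.11369 (2020).

\bibitem{Tik} A. N. Tikhomirov. On the convergence rate in the central limit theorem
for weakly dependent random variables. \emph{Theory Probab. Appl.} 25 (1980),
790--809.

\end{thebibliography}

\end{document}
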